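# A SHORT PROOF OF THE LIU–MA ADMISSIBILITY THEOREM, WITH A CORRECTED OPTIMALITY CRITERION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ma studied an insurer who invests, consumes and reinsures in a non-Markovian model driven by a Brownian motion and a Poisson random measure. Their main admissibility theorem says that a pricing inequality over a family of auxiliary markets forces the reinsurance policy to lie in $[0,1]$. We prove this theorem in full, together with a converse, by testing the inequality in one explicitly chosen market. No variational argument or change of measure is needed. Their utility optimization theorem is false as printed. We give a counterexample and prove a corrected version.

**1. Introduction.** The duality method handles a constrained investment problem by embedding it in a family of unconstrained ones; see Cvitanić–Karatzas [4]. For insurance problems we refer to Touzi [11], Mnif–Pham [9] and Mnif [8], and for a verification theorem based on a linear backward stochastic differential equation (BSDE), to Castillo–Serrano [2]. Liu and Ma [7] adapted the method of [4] to a reserve process with random coefficients, in which the retained fraction $\alpha$ of each claim must belong to $[0,1]$.

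Their paper has two principal results. Theorem 5.2 of [7], their main result on admissible strategies, says that a consumption process and a terminal reserve can be financed with $0\le\alpha\le1$ whenever their price attains its maximum over the auxiliary markets in the market where they are hedged. Theorem 6.5 of [7], which is derived from it, characterizes optimality by a forward–backward equation (FBSDE).

The only proof of Theorem 5.2 known to us is the original one, modeled on [4], Theorem 9.1. It perturbs the maximizing market, localizes, differentiates the price, identifies the derivative by Itô's formula, removes the localization, and then converts an integral inequality into a pointwise one. None of these steps is needed. In contrast to [4], the auxiliary markets of [7] differ *only in their interest rates*, so lowering the rate raises the price path by path. One can write down a market whose rate is never higher, and is strictly lower wherever the constraint is violated. Comparison with this market proves the theorem (Theorem 4.1 below).

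Theorem 6.5 cannot be proved as stated. Its implication (ii) $\Rightarrow$ (i) and its final assertion are false, whether or not its evident misprints are corrected. We prove instead Theorem 5.1, which supplies the missing hypothesis and makes the integrability requirements explicit. Remark 5.2 lists the changes.

The model and the auxiliary markets are those of [7], but no result of [7] is used. Apart from elementary stochastic calculus we need only the existence theorem for Lipschitz BSDEs. In Section 5, the pointwise maximization of utility is the classical argument of Karatzas–Lehoczky–Shreve [5] and Cox–Huang [3]. The use of strict concavity to make maximizing sequences converge is also standard; compare Kramkov–Schachermayer [6].

Section 2 recalls the model and Section 3 the auxiliary markets. The admissibility theorem is proved in Section 4, and the optimality criterion in Section 5. Section 6 contains the counterexamples.

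**2. Preliminaries and the reserve equation.** Fix $T>0$. Let $W$ be a $k$-dimensional Brownian motion and $N$ an independent Poisson random measure on $(0,T]\times\mathbb R_+$, with compensator $dt\,\nu(dz)$ and $0<\nu(\mathbb R_+)<\infty$. Write $\tilde N=N-dt\,\nu(dz)$, and let $(\mathcal F_t)$ be the augmented filtration generated by $W$ and $N$. Coefficients and controls are taken in their predictable versions. Unless another measure is named, "a.e." refers to $dt\times dP$ or to $dt\times\nu(dz)\times dP$. We denote by $F^2$ the space of real-valued predictable fields $\psi(t,z)$ with $E\int_0^T\!\int\psi^2\,\nu(dz)\,dt<\infty$.

Throughout we assume the following parts of the hypotheses of [7].

(H1) The claim size $f(t,z)$ satisfies $0<d\le f\le L$ for constants $d,L$.

(H2) The safety loading $\rho$ is bounded and nonnegative.

(H3) The interest rate $r$, the appreciation rate $\mu$ and the $k\times k$ volatility matrix $\sigma$ are bounded, and $\sigma\sigma^{\top}$ is uniformly positive definite.

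Put $\theta=\sigma^{-1}(\mu-r\mathbf 1)$ and $m(t,\alpha)=\int\alpha(t,z)f(t,z)\,\nu(dz)$. For a portfolio $\pi$, a reinsurance policy $\alpha$ and a consumption rate $D\ge0$, the reserve equation (2.15) of [7] reads, with $\varphi=X_-\sigma^\top\pi$,

$$dX_t=(r_tX_t-D_t)\,dt+dG_t^{\varphi,\alpha},\tag{2.1}$$

where

$$dG^{\varphi,\alpha}_t=\{\langle\varphi_t,\theta_t\rangle+\rho_tm(t,\alpha)\}\,dt+\langle\varphi_t,dW_t\rangle-\int\alpha f\,\tilde N(dt\,dz).$$

DEFINITION 2.1. We write $(\pi,\alpha,D)\in\mathcal A(x)$, and call the strategy *admissible at $x$*, if $0\le\alpha\le1$, $X_0=x$, $X\ge0$ and $E\int_0^T(|\pi_tX_t|^2+D_t)\,dt<\infty$. The strategy is then said to *finance* $(D,X_T)$.

The state-price density $H$ is the stochastic exponential defined by

$$dH_t=H_{t-}\Big\{-r_t\,dt-\langle\theta_t,dW_t\rangle+\int\rho_t\,\tilde N(dt\,dz)\Big\},\qquad H_0=1.\tag{2.2}$$

Since the coefficients are bounded and $\rho\geq0$, we have $E\sup_tH_t^2<\infty$ and $\inf_tH_t>0$ a.s.

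We shall use two standard facts.

(F1) A predictable set $A$ is null for $dt\times\nu(dz)\times dP$ if and only if it a.s. contains no atom of $N$. Indeed, $E\iint\mathbf 1_A\,dN=E\iint\mathbf 1_A\,\nu(dz)\,dt$. Since $G^{\varphi,\alpha}$ jumps by $-\alpha f$ at each atom, bounds on these jumps give a.e. bounds on $\alpha f$.

(F2) (Tang–Li [10], Lemma 2.4; see also [1].) Let $\xi\in L^2(\mathcal F_T)$. Let $h(t,y,\varphi,\psi)$ be progressively measurable and uniformly Lipschitz on $\mathbb R\times\mathbb R^k\times L^2(\nu)$, with $E\int_0^Th(t,0,0,0)^2dt<\infty$. Then the equation

$$dY_t=h(t,Y_t,\varphi_t,\psi_t)\,dt+\langle\varphi_t,dW_t\rangle-\int\psi\,\tilde N(dt\,dz),\qquad Y_T=\xi,$$

has an adapted solution with $E\{\sup_tY_t^2+\int_0^T|\varphi_t|^2dt\}<\infty$ and $\psi\in F^2$.

**3. The auxiliary markets and regular solutions.** Let $\mathcal D$ consist of the fields $v\in F^2$ for which $\int|v(t,z)|\,\nu(dz)$ is bounded. (The absolute value is not printed in [7], (4.8), but is implicit in the proof of Lemma 5.1 there.) For real $\alpha$ and $v$ set

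$$g(\alpha,v)=\alpha v+\max(-v,0).$$

The function $g(\alpha,\cdot)$ vanishes at $0$. It has slope $\alpha-1$ to the left of $0$ and slope $\alpha$ to the right. Hence

$$g(\alpha,\cdot)\ \text{ is }\ \begin{cases}\text{strictly decreasing},&\alpha<0,\\ \text{nonnegative},&0\le\alpha\le1,\\ \text{strictly increasing},&\alpha>1.\end{cases}\tag{3.1}$$

For $\alpha\in F^2$ and $v\in\mathcal D$, the auxiliary market has interest rate $r+a^{\alpha,v}$ and state-price density $H^{\alpha,v}$, where

$$a^{\alpha,v}_t=m(t,g(\alpha,v)),\qquad H_t^{\alpha,v}=H_t\exp\Big\{-\int_0^ta^{\alpha,v}_s\,ds\Big\}.$$

The time integral is finite by the Cauchy–Schwarz inequality. Note that $H^{\alpha,0}=H$.

A *plan* is a pair $(D,B)$, where $D\ge0$ is a consumption rate with $\int_0^TD_t\,dt<\infty$ a.s. and $B\ge0$ is $\mathcal F_T$-measurable. Its price in the market $v$ is

$$p(\alpha,v)=E\Big\{H^{\alpha,v}_TB+\int_0^TH^{\alpha,v}_tD_t\,dt\Big\}\in[0,\infty].$$

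The BSDE (5.5) of [7], which hedges the plan in the market $u\in\mathcal D$, is

$$dX_t=\{(r_t+a_t^{\alpha,u})X_t-D_t\}\,dt+dG_t^{\varphi,\alpha},\qquad X_T=B.\tag{3.2}$$

A *solution* is a triple $(X,\varphi,\alpha)$ satisfying (3.2), with $X$ adapted and càdlàg, $E\int_0^T|\varphi_t|^2dt<\infty$ and $\alpha\in F^2$. Its associated portfolio is $\pi=(\sigma^\top)^{-1}\varphi/X_-$, with $\pi=0$ where $X_-=0$. By the product rule, the process

$$M_t=H^{\alpha,u}_tX_t+\int_0^tH^{\alpha,u}_sD_s\,ds$$

satisfies

$$dM_t=H^{\alpha,u}_{t-}\Big\{\langle\varphi_t-X_{t-}\theta_t,dW_t\rangle+\int[\rho_tX_{t-}-(1+\rho_t)\alpha f]\,\tilde N(dt\,dz)\Big\},$$

so it is a local martingale.

DEFINITION 3.1. A solution of (3.2) is *regular* if $M$ is a martingale.

LEMMA 3.2. (a) *If $X$ and $D$ are bounded, the solution is regular.*

(b) *If $u=0$ and $X\ge0$, the solution is regular and $\int_0^TD_t\,dt\in L^2$.*

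(c) *If $u=0$ and $B+\int_0^TD_t\,dt\in L^2$, a regular solution exists.*

PROOF. It suffices in each case to show that $a^{\alpha,u}$ is bounded and that $\sup_t|X_t|+\int_0^TD_t\,dt\in L^2$, for then $\sup_t|M_t|$ is integrable.

(a) The jumps of $X$ are bounded, so $\alpha f$ is bounded by (F1). Hence $|a^{\alpha,u}_t|\le C\int|u(t,z)|\,\nu(dz)$ is bounded.

(b) With $\gamma_t=\exp\{-\int_0^tr_s\,ds\}$ we have

$$\gamma_tX_t+\int_0^t\gamma_sD_s\,ds=X_0+\int_0^t\gamma_s\,dG_s^{\varphi,\alpha}.$$

Both terms on the left are nonnegative, and the supremum of the right side is in $L^2$ by Doob's inequality.

(c) Apply (F2) to the linear equation for $Y=X+\int_0^\cdot D_s\,ds$, and put $\alpha=\psi/f$. □

By (b), every strategy in $\mathcal A(x)$ satisfies the budget identity

$$E\Big\{H_TX_T+\int_0^TH_tD_t\,dt\Big\}=x.\tag{3.3}$$

LEMMA 3.3. *A regular solution satisfies*

$$H^{\alpha,u}_tX_t=E\Big\{H^{\alpha,u}_TB+\int_t^TH^{\alpha,u}_sD_s\,ds\,\Big|\,\mathcal F_t\Big\}.\tag{3.4}$$

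*In particular $X\ge0$ and $X_0=p(\alpha,u)<\infty$. Moreover, $\varphi=0$ and $\alpha=0$ a.e. on $\{X=0\}$.*

PROOF. Identity (3.4) is the martingale property of $M$. The nonnegative supermartingale $H^{\alpha,u}X$ stays at zero after $\tau=\inf\{t:X_t=0\}\wedge T$. Thus $\{X=0\}$ agrees a.e. with the predictable interval $(\tau,T]$. On this interval $X$ has no continuous quadratic variation, so $\varphi=0$. It also has no jumps there, so $\alpha=0$ by (F1). □

**4. Existence of admissible strategies.** We now prove the main theorem.

THEOREM 4.1. *Let $(D,B)$ be a plan, let $u\in\mathcal D$, and let $(X,\varphi,\alpha)$ be a regular solution of* (3.2). *Put $x=p(\alpha,u)$. The following are equivalent:*

(a) *$p(\alpha,v)\le x$ for every $v\in\mathcal D$;*

(b) *$0\le\alpha\le1$ and $a^{\alpha,u}X=0$ a.e.*

*When they hold, $(\pi,\alpha,D)\in\mathcal A(x)$, and the reserve of this strategy is $X$. In particular its terminal reserve is $B$.*

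PROOF. Assume (a), and choose

$$v=(u+1)\mathbf 1_{\{\alpha<0\}}+(u-1)\mathbf 1_{\{\alpha>1\}}.$$

Since $|v|\le|u|+1$, we have $v\in\mathcal D$. By (3.1), $g(\alpha,v)\le g(\alpha,u)$, with equality only where $0\le\alpha\le1$ and $g(\alpha,u)=0$. Therefore $b=a^{\alpha,u}-a^{\alpha,v}\ge0$, and

$$H^{\alpha,v}_t=H^{\alpha,u}_t\exp\Big\{\int_0^tb_s\,ds\Big\}\ge H^{\alpha,u}_t\Big(1+\int_0^tb_s\,ds\Big).$$

Tonelli's theorem and (3.4) give

$$\begin{aligned}x\ge p(\alpha,v)&\ge x+E\int_0^Tb_s\Big(H^{\alpha,u}_TB+\int_s^TH^{\alpha,u}_tD_t\,dt\Big)ds\\&=x+E\int_0^Tb_sH^{\alpha,u}_sX_s\,ds.\end{aligned}$$

So $b=0$ a.e. on $\{X>0\}$. As $f>0$, this gives $0\le\alpha\le1$ and $a^{\alpha,u}=0$ a.e. on that set. On $\{X=0\}$ we have $\alpha=0$ by Lemma 3.3. This proves (b).

Now assume (b). Then (3.2) reduces to the reserve equation (2.1). Lemma 3.3 gives $X\ge0$, $X_0=x$ and $X_-\sigma^\top\pi=\varphi$ a.e. The integrability of $|\pi X|^2$ follows from (H3), and that of $D$ from Lemma 3.2(b). Thus $(\pi,\alpha,D)\in\mathcal A(x)$, after altering $\alpha$ on a null set. Finally, $a^{\alpha,v}\ge0$ for every $v$ by (3.1), so $p(\alpha,v)\le p(\alpha,0)=x$ by (3.3). This proves (a). □

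COROLLARY 4.2 ([7], Theorem 5.2). *Let $D\geq0$ and $B\geq0$ be bounded. Let $(\pi^*,\alpha^*)$ be the pair associated to $u^*\in\mathcal D$, that is, the pair obtained from a solution of* (3.2) *with $u=u^*$ and $X$ bounded. If*

$$p(\alpha^*,v)\le p(\alpha^*,u^*)=x\qquad\text{for all }v\in\mathcal D,$$

*then $(\pi^*,\alpha^*,D)\in\mathcal A(x)$, and its terminal reserve is $B$.*

PROOF. Combine Lemma 3.2(a) and Theorem 4.1. □

REMARK 4.3. The assumption $E(B)>0$ of [7] is not needed. Bounded solutions are the ones by which [7] defines the associated pair (see the proof of Lemma 5.1 there), and the existence of this pair for the given $u^*$ is part of the hypothesis of Theorem 5.2. It does not hold for every $u^*$; see Remark 6.2.

**5. Utility optimization.** Let $(U_1,U_2)$ be a modified preference structure in the sense of [7], Definition 6.4. As usual, each utility equals its right limit at its subsistence level. Let $I_1(t,\cdot)$ and $I_2$ be the extended inverses of the marginal utilities.

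It is convenient to regard a plan as a single process $c$, with $c_t=D_t$ for $t<T$ and $c_T=B$. Accordingly, put $(U,I)=(U_1,I_1)$ for $t<T$ and $(U,I)=(U_2,I_2)$ for $t=T$. Let $\kappa$ be the product of $P$ with the measure on $[0,T]$ given by $dt$ plus a unit mass at $T$. We use only the following immediate consequences of the definition in [7].

- For $\eta>0$, the concave function $c\mapsto U(t,c)-\eta c$ has the unique maximizer $I(t,\eta)$ on $[0,\infty)$.
- $I$ is measurable and nonincreasing in $\eta$, and $I_2$ is bounded.
- For some constants $C$ and $c_0$, we have $U(t,c)\le C(1+c)$ and $U(t,c_0)\ge-C$.

The utility of a plan and the value function are

$$J(c)=\int U(t,c_t)\,d\kappa,\qquad V(x)=\sup\{J(c):c\text{ is financed by a strategy in }\mathcal A(x)\}.$$

Fix $x\ge0$ and $y>0$, and define $\hat c=(\hat D,\hat B)$ by $\hat c_t=I(t,yH_t)$. The FBSDE of [7] is equation (3.2) with the data

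$$D_t=I_1(t,yH_t^{\alpha,u}),\qquad B=I_2(yH_T^{\alpha,u}).\tag{5.1}$$

Its forward component is $H^{\alpha,u}$, which solves (2.2) with $r+a^{\alpha,u}$ in place of $r$.

THEOREM 5.1. *The following statements are equivalent:*

(i) *$\int H\hat c\,d\kappa=x$, $\int_0^T\hat D_t\,dt\in L^2$, and $V(x)=J(\hat c)$.*

(ii) *For some $u\in\mathcal D$, the FBSDE* (3.2), (5.1) *has a regular solution $(X^*,\varphi^*,\alpha^*)$ whose plan $c^*=(D^*,B^*)$ satisfies $p(\alpha^*,u)=x$ and*

$$p(\alpha^*,v)\le x\qquad\text{for all }v\in\mathcal D.\tag{5.2}$$

(iii) *The plan $\hat c$ is financed by a strategy in $\mathcal A(x)$.*

*When they hold, one may take $u=0$. For every solution as in* (ii), *$c^*=\hat c$ and $(\pi^*,\alpha^*,D^*)\in\mathcal A(x)$ is optimal.*

PROOF. (ii) $\Rightarrow$ (iii). By Theorem 4.1, $(\pi^*,\alpha^*,D^*)\in\mathcal A(x)$ finances $c^*$. Since $0\le\alpha^*\le1$, we have $H^*:=H^{\alpha^*,u}\le H$, and hence $0\le\hat c\le c^*$. By (3.3),

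$$\int(H-H^*)c^*\,d\kappa=x-x=0.$$

Thus, $\kappa$-a.e., either $H^*=H$ or $c^*=0$. In both cases $c^*=\hat c$.

(iii) $\Rightarrow$ (ii). Take $u=0$. The reserve of the given strategy solves the FBSDE and is regular by Lemma 3.2(b). Theorem 4.1 gives (5.2).

For the remaining implications we may assume that $\int H\hat c\,d\kappa=x$ and $\int_0^T\hat D_t\,dt\in L^2$. Indeed, these are part of (i), and they follow from (iii) by (3.3) and Lemma 3.2(b). Then $J(\hat c)$ is finite, because

$$-C-yc_0H_t\le U(t,\hat c_t)\le C(1+\hat c_t).$$

Define

$$\Gamma_t(c)=U(t,\hat c_t)-U(t,c)-yH_t(\hat c_t-c),\qquad c\ge0.$$

This function of $c$ is convex and nonnegative, and it vanishes only at $\hat c_t$. For every plan $c$ financed by a strategy in $\mathcal A(x)$, (3.3) yields

$$J(\hat c)-J(c)=\int\Gamma_t(c_t)\,d\kappa\ge0.\tag{5.3}$$

(iii) $\Rightarrow$ (i). By (5.3), any strategy in $\mathcal A(x)$ that finances $\hat c$ is optimal. This also proves the last assertion of the theorem.

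(i) $\Rightarrow$ (iii). Lemma 3.2(c) provides a regular solution $(X,\varphi,\alpha)$ of (3.2) with $u=0$ and plan $\hat c$. It has $X_0=x$. By Theorem 4.1, it remains to show that $0\le\alpha\le1$.

Choose strategies in $\mathcal A(x)$, with reserves $X^n$ and plans $c^n$, such that $J(c^n)\to J(\hat c)$. By (5.3), along a subsequence $\Gamma_t(c^n_t)\to0$ $\kappa$-a.e., and hence $c^n\to\hat c$ $\kappa$-a.e. All these plans have price $x$, so Scheffé's lemma gives

$$\int H|c^n-\hat c|\,d\kappa\to0.$$

The corresponding martingales therefore satisfy $E|M^n_T-M_T|\to0$. Doob's maximal inequality and $\inf_tH_t>0$ now imply that $\sup_t|X^n_t-X_t|\to0$ in probability, and a.s. along a further subsequence.

At each atom $(t,z)$ of $N$ we have $0\le-\Delta X^n_t\le f(t,z)$. The same bounds hold for the uniform limit $X$, so $0\le\alpha\le1$ a.e. by (F1). □

REMARK 5.2. Theorem 5.1 differs from [7], Theorem 6.5, in three respects.

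1. We correct two misprints. The state-price density is missing as a factor in (6.21) and (6.22) of [7]; compare (6.10) there. The forward drift in (6.19) has the wrong sign; compare (4.15) there.
2. We specify integrability. The $L^2$ condition in (i) is necessary for any admissible strategy to finance $\hat c$, by Lemma 3.2(b). Given $p(\alpha^*,u)=x$, regularity in (ii) just means that $X^*\ge0$ and $X^*_0=x$, because a nonnegative local martingale with $E(M_T)=M_0$ is a martingale.
3. We add (5.2), which is the substantive change. In [7] it is deduced from the budget constraint in the market $v$. That constraint applies to strategies admissible in the market $v$, and the candidate has not been shown to be one.

Note also that (i) asserts only an equality of values. The proof in [7] assumes that $\hat c$ can then be financed, which is the implication (i) $\Rightarrow$ (iii) above.

Thus these auxiliary markets identify the optimum exactly when the unconstrained optimum $\hat c$ is already feasible. For a duality that changes the claim intensity instead, and so accommodates a binding constraint, see [8, 9].

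**6. Counterexamples.** Let $T=k=1$, $r=\mu=0$ and $\sigma=f=\rho=1$, and let $\nu$ be a probability measure. If $N_t$ denotes the number of claims up to time $t$, then $H_t=2^{N_t}e^{-t}$. Take

$$U_1(t,c)=\ln c,\qquad U_2(c)=\ln(1+c\wedge1),$$

so that $I_1(t,\eta)=1/\eta$ and $I_2(\eta)=(1/\eta-1)^+\wedge1$. All the assumptions of [7] are satisfied.

PROPOSITION 6.1. *In this model, statement* (ii) *of* [7], *Theorem* 6.5, *holds for every $x>0$, while statement* (i) *fails for all large $x$. This is so both for the printed statement and after its misprints are corrected.*

PROOF. Take $u=0$. The forward drift vanishes, so its sign is immaterial, and the forward component is $H\ge e^{-1}$. For every $y>0$ the plan $\hat c$ is bounded. By Lemma 3.2(c) and (3.4), the FBSDE has a bounded solution, which is positive on $[0,1)$.

Since $E(1/H_t)=e^{t/2}$, the equation for $y$ is

$$x=\frac1y+E\{H_1I_2(yH_1)\}\quad\text{(corrected)},\qquad x=\frac{2(\sqrt e-1)}y+E\{I_2(yH_1)\}\quad\text{(printed)}.$$

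Each right side is continuous and decreases strictly from $\infty$ to $0$. So each equation has a unique solution $y$ for every $x>0$, and (ii) holds.

As $x\to\infty$, we have $y\to0$ and $xy\to A$, where $A=1$ or $A=2(\sqrt e-1)$, respectively. Since $E\ln H_t=t(\ln2-1)$ and $EU_2(\hat B)\to\ln2$, it follows that

$$J(\hat c)-\ln(2x)\to\tfrac12(1-\ln2)-\ln A.$$

This limit is approximately $0.153$ in the first case and $-0.107$ in the second.

On the other hand, taking expectations in (2.1) shows that $E\int_0^1D_t\,dt\le x+1$ for every strategy in $\mathcal A(x)$. Jensen's inequality gives $V(x)\le\ln(x+1)+\ln2$. The strategy $\pi=\alpha=0$, $D=x-1$ gives $V(x)\ge\ln(x-1)+\ln2$ for $x>1$. Hence $V(x)-\ln(2x)\to0$, and $V(x)\ne J(\hat c)$ for all large $x$. In particular, the solution of the FBSDE does not then give an optimal admissible strategy. □

The same model shows that Theorem 5.1 is not vacuous. If $0<x\le1/e$ and $y=1/x$, then $\hat B=0$, and (3.4) gives $X_t=(1-t)x/H_t$. Thus $\alpha=X_-/2\le1/2$, and (i)–(iii) hold.

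REMARK 6.2. Lemma 5.1 of [7] asserts that (3.2) is solvable for every $u\in\mathcal D$ and all bounded nonnegative data. In the bounded class used there, this fails. In the present model take $u=-2$, $D=0$ and $B=5\cdot\mathbf 1_{\{N_1=0\}}$, and suppose that $X$ is a bounded solution.

By Lemma 3.2(a) and (3.4), $X$ vanishes from the first claim on, and $q(t)=E(X_t)>0$. Hence $\alpha=X_-$ a.e. by (F1), and (3.2) gives

$$q'=E(3X-2X^2)\le3q-2q^2.$$

Then $(e^{3t}/q)'\ge2e^{3t}$, so $1/q(1)\ge\frac23(1-e^{-3})>0.63$. But $1/q(1)=e/5<0.55$, a contradiction.
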